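\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{\widetilde{Aut}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
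\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gradings and forms of Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gradings by abelian groups are classified, up to isomorphism, on every indecomposable symmetrizable Kac--Moody algebra of infinite type and on all its forms over a field of characteristic $0$. The answer is given in terms of finitely many finite-dimensional reductive groups, which are read off the Dynkin diagram. It follows that, over an algebraically closed field, there are only finitely many fine gradings. It also follows that the Cartan involution of a real form is unique up to conjugation, so real forms correspond bijectively to conjugacy classes of involutions.
\end{abstract}

\maketitle

\section{Introduction}

A grading on a Lie algebra records a commuting family of symmetries: the root decomposition comes from a maximal torus, and a symmetric pair from an involution. Patera and Zassenhaus \cite{PZ} proposed to determine all gradings on simple Lie algebras, and in finite dimension much of their program has been carried out. Over an algebraically closed field of characteristic $0$, the fine gradings are known for all types (see \cite{EK13,Yu,DE}), and there is a general method for passing from them to a classification up to isomorphism \cite{EK25}. Elduque and Kochetov \cite{EK12} treated the types $G_2$ and $F_4$, also in prime characteristic, by regarding a grading as a morphism from a diagonalizable group to the automorphism group scheme and transferring the problem to a smaller algebra.

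Much less is known for Kac--Moody algebras of infinite type. Their automorphisms were determined by Peterson and Kac \cite{PK}. An automorphism is of the \emph{first kind} if it preserves the conjugacy classes of the positive and negative Borel subalgebras, and of the \emph{second kind} if it interchanges them. Kac and Wang \cite{KW} found normal forms for single semisimple automorphisms and classified the involutions. For affine algebras, the automorphisms of finite order, that is, the gradings by finite cyclic groups, have been classified completely (see \cite{Lev,HG}). We are not aware of any classification for arbitrary abelian groups.

The same division into two kinds governs the forms of these algebras. The \emph{almost split} forms, for which the Galois group acts by automorphisms of the first kind, have a Borel--Tits theory \cite{BBBR,Remy}. Over $\RR$, they correspond bijectively to the involutions of the second kind \cite{BBBR}. The remaining real forms are called \emph{almost compact}. They are known to have Cartan involutions, and are expected to correspond to the involutions of the first kind, but this requires the Cartan involution to be unique up to conjugation. Uniqueness was proved for affine algebras by Ben Messaoud and Rousseau \cite{BR} and by Heintze and Gro\ss{} \cite{HG}. To the best of our knowledge, it has remained open in indefinite type, where neither a loop realization nor the usual argument by polar decomposition is available.

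The purpose of this paper is to classify the gradings and the forms together, for all indecomposable symmetrizable Kac--Moody algebras $\frg$ of infinite type and over any field of characteristic $0$. Each subdiagram $J$ of finite type gives a finite-dimensional reductive subgroup $N_J$ of $\Aut(\frg)$, usually disconnected. We prove that every graded form of $\frg$ is induced from one of the groups $N_J$, and that two graded forms are isomorphic if and only if they are related by a sequence of conjugations inside these groups and symmetries of the diagram (Theorem \ref{th:main}). Over an algebraically closed field, the sequence can be replaced by one element of the extended Weyl group (Theorem \ref{th:normal}), and the number of fine gradings is finite (Theorem \ref{th:fine}). Over $\RR$, we obtain the uniqueness of Cartan involutions, and hence the classification of all real forms (Corollary \ref{co:real}). The arguments apply to the actions of any reductive group, finite groups included.

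The use of a fixed point in the building to place a group of automorphisms in a Levi subgroup is standard; see \cite{BBBR,Remy}, and \cite{KP87,KW} for earlier results of this type. A formula analogous to Theorem \ref{th:main}, for finite $p$-groups in the compact form of a Kac--Moody group, is due to Broto and Kitchloo \cite{BK}, and apartments invariant under an involution of the second kind are studied in \cite{GHM}. The new point here concerns the isomorphism problem for the second kind, where the two buildings are interchanged and there is no convex set of fixed points to work with. We take a pair of parabolic subgroups of opposite signs, not necessarily opposite, split the two associated filtrations equivariantly, and \emph{add} the resulting $\ZZ$-gradings. The sum provides a reduction to some $N_J$, and its class does not change as the pair moves through the buildings.

Section \ref{se:gradings} recalls the language of gradings and forms, and Section \ref{se:KM} the facts about Kac--Moody algebras that we need. The construction just described is carried out in Section \ref{se:polarizations}. It is applied in Section \ref{se:classification} to classify gradings and in Section \ref{se:real} to classify real forms. Finally, Section \ref{se:examples} gives explicit lists: all fine gradings for the nonsymmetric matrices of rank $2$, and, for the hyperbolic algebra $E_{10}$, the $19$ fine gradings of the first kind and the $3$ almost compact real forms.

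\section{Gradings}\label{se:gradings}

Throughout, $\FF$ is a field of characteristic $0$, with algebraic closure $\Fb$ and absolute Galois group $\Gal$. Grading groups are abelian, and reductive groups need not be connected.

\subsection{Some definitions}

Let $\cL$ be a finitely generated Lie algebra over $\FF$.

$\bullet$ A \emph{$G$-grading} on $\cL$ is a decomposition $\cL=\bigoplus_{g\in G}\cL_g$ with $[\cL_g,\cL_h]\subset\cL_{gh}$. Two $G$-graded algebras are \emph{isomorphic} if some isomorphism between them preserves degrees. Two gradings are \emph{equivalent} if some isomorphism carries the components of one onto those of the other. A grading is \emph{fine} if no other grading refines it properly.

$\bullet$ Finitely many homogeneous elements generate $\cL$, so we may and do assume that $G$ is finitely generated. A $G$-grading is then the same as a \emph{rational} action of the diagonalizable group $G^D$ with character group $G$. Here an action is rational if $\cL$ is a union of finite-dimensional submodules on which the action is algebraic.

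$\bullet$ If $\FF=\Fb$, the image of such an action is called a \emph{quasitorus} of $\Aut(\cL)$. As in \cite[\S 2.2]{EK12}, the fine gradings, up to equivalence, correspond to the maximal quasitori, up to conjugation. The \emph{universal group} of a fine grading is the character group of its quasitorus.

\subsection{Forms and semilinear actions}

Fix a finitely generated Lie algebra $\frg_\FF$ and put $\frg=\frg_\FF\otimes\Fb$. Let $\SAut(\frg)=\Aut(\frg)\rtimes\Gal$ be the group of semilinear automorphisms of $\frg$.

Let $Q$ be a reductive group over $\FF$. A \emph{$Q$-form} of $\frg$ is a Lie algebra $\cL$ over $\FF$, with a rational action of $Q$ by automorphisms, such that $\cL\otimes\Fb\cong\frg$. For $Q=G^D$, this is a $G$-graded form. The choice of an isomorphism $\cL\otimes\Fb\cong\frg$ gives a homomorphism
\begin{equation}\label{eq:rho}
\rho\colon Q(\Fb)\rtimes\Gal\longrightarrow\SAut(\frg)
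\end{equation}
that commutes with the projections to $\Gal$, is rational on $Q(\Fb)$, and is continuous on $\Gal$ (every vector has an open stabilizer). We call such a homomorphism an \emph{action}. By Galois descent, the isomorphism classes of $Q$-forms correspond to the $\Aut(\frg)$-conjugacy classes of actions.

\begin{df}
A subgroup $\Pi\subset\SAut(\frg)$ is \emph{tame} if every $\Pi$-orbit in $\frg$ spans a finite-dimensional subspace and every finite-dimensional $\Pi$-invariant affine subspace of $\Der(\frg)$ contains a fixed point. For $\FF=\RR$, we say that $\Pi$ is \emph{compact} if it preserves a finite-dimensional generating subspace $V\subset\frg$ and its image in $\mathrm{GL}_\RR(V)$ is compact.
\end{df}

\begin{lemma}\label{le:tame}
The image of an action is tame, and so is any compact group.
\end{lemma}

\begin{proof}
The condition on orbits is clear. Let $V$ be a finite-dimensional invariant generating subspace. Restriction to $V$ embeds any finite-dimensional space of derivations in $\Hom(V,V')$, for a suitable finite-dimensional invariant subspace $V'$. Hence the action on an invariant affine subspace is rational and continuous. For an action \eqref{eq:rho}, there is a point fixed by $Q$, since $Q$ is reductive, and the barycenter of its finite Galois orbit is fixed by the whole group. For a compact group, average with respect to Haar measure.
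\end{proof}

\section{Kac--Moody algebras}\label{se:KM}

\subsection{The automorphism group}

From now on, $A=(a_{ij})_{i,j\in I}$ is an indecomposable symmetrizable generalized Cartan matrix, not of finite type, and $\frg_\FF$ is the derived Kac--Moody algebra, generated by $e_i,f_i,h_i$, $i\in I$. It is graded by the root lattice $\Lambda=\bigoplus\ZZ\alpha_i$, on which the Weyl group $W$ acts faithfully. A subset $J\subset I$ is \emph{spherical} if the corresponding subgroup $W_J$ is finite. The empty set is spherical.

The torus $T=\Hom(\Lambda,\Fb^\times)$ acts faithfully on $\frg$. Let $\cG\subset\Aut(\frg)$ be generated by $T$ and the groups $U_\alpha=\exp\ad\frg_\alpha$, for all real roots $\alpha$. Let $B^+$ and $B^-$ be generated by $T$ and the $U_\alpha$ with $\alpha>0$ and $\alpha<0$, respectively. Let $L_J$ be generated by $T$ and the $U_{\pm\alpha_j}$, $j\in J$, and put $P_J^\pm=\langle B^\pm,L_J\rangle$. Finally, let
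\[
D=\Aut(A)\times\langle\omega\rangle,
\]
where $\Aut(A)$ is the group of diagram automorphisms and $\omega$ is the Chevalley involution, $\omega(e_i)=-f_i$. The group $D$ acts on $I$, with $\omega$ acting trivially.

\begin{theorem}[\cite{PK,KP85}; see also \cite{KW,Remy}]\label{th:known}\null\quad
\begin{enumerate}
\item $\Aut(\frg)=\cG\rtimes D$, and the normalizer of $T$, modulo $T$, is $W\rtimes D$.
\item The groups $B^\pm$ belong to a twin $BN$-pair of $\cG$ with Weyl group $W$. In particular, $\cG=B^+WB^+=B^-WB^-=B^+WB^-$. The subgroups of $\cG$ containing $B^+$ are the $P_J^+$, which are self-normalizing and pairwise nonconjugate, and similarly for $B^-$.
\item $P_J^+\cap P_J^-=L_J$. If $J$ is spherical, then $L_J$ is a connected reductive group, with maximal torus $T$ and simple roots $\alpha_j$, $j\in J$, that acts rationally on $\frg$.\qed
\end{enumerate}
\end{theorem}

Let $\eps\colon\SAut(\frg)\to\{\pm1\}$ be the character that is trivial on $\cG$, $\Aut(A)$ and $\Gal$, with $\eps(\omega)=-1$. A group, an action or a grading is of the \emph{first kind} if $\eps$ is trivial on it, and of the \emph{second kind} otherwise. For spherical $J$, let $D_J$ be the stabilizer of $J$ in $D$, and define the reductive groups
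\[
N_J=L_J\rtimes D_J,\qquad M_J=N_J\cap\ker\eps .
\]

\subsection{Gradings by $\ZZ$}

We identify a $\ZZ$-grading $\frg=\bigoplus\frg_n(\lambda)$ with the corresponding action $\lambda$ of $\Gm$. The group $\SAut(\frg)$ acts on $\ZZ$-gradings by transport of structure, and commuting $\ZZ$-gradings can be added. The cocharacters of $T$ form the lattice $\Hom(\Lambda,\ZZ)$.

Let $\cT\subset\Hom(\Lambda,\RR)$ be the interior of the Tits cone. It is an open convex cone, consisting of the $W$-conjugates of the dominant points $\lambda$ for which $\{i\mid\alpha_i(\lambda)=0\}$ is spherical \cite[Proposition 3.12]{Kac}. For such a dominant integral point, $\frg_0(\lambda)$ and, by integrability, all the other components are finite-dimensional. An element of $W$ changes the sign of finitely many roots only. Hence, for any integral $\lambda\in\cT$ and any $c$,
\begin{equation}\label{eq:finite}
\text{only finitely many positive roots $\alpha$ satisfy $\alpha(\lambda)\le c$.}
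\end{equation}

An \emph{apartment} is a $\cG$-conjugate of the set $\cT\cap\Hom(\Lambda,\ZZ)$. A $\ZZ$-grading is \emph{positive} if it lies in an apartment. For spherical $J$, define $\lambda_J$ by $\alpha_i(\lambda_J)=0$ for $i\in J$ and $\alpha_i(\lambda_J)=1$ for $i\notin J$. The $\cG$-conjugates of the $\lambda_J$ will be called \emph{standard}.

For positive $\lambda$, let $P^+(\lambda)$ and $P^-(\lambda)$ be the stabilizers in $\cG$ of the filtrations $\{\frg_{\ge n}(\lambda)\}$ and $\{\frg_{\le n}(\lambda)\}$, respectively. For standard $\lambda$ and $\nu$, write $\lambda\le\nu$ if $P^\pm(\lambda)\subset P^\pm(\nu)$ for both signs. We will use the twisted action
\[
\pi*\lambda=\eps(\pi)\,(\pi\lambda),\qquad \pi\in\SAut(\frg).
\]

\begin{lemma}\label{le:standard}\null\quad
\begin{enumerate}
\item If $\lambda=g\lambda_J$ with $g\in\cG$, then $P^\pm(\lambda)=gP_J^\pm g^{-1}$. Each of these groups determines $J$ and the corresponding filtration, and together they determine $\lambda$. The centralizer of $\lambda$ in $\cG$ is $L(\lambda):=gL_Jg^{-1}$.
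\item The standard gradings $\nu\ge g\lambda_J$ are the $g\lambda_{J'}$ with $J'\supset J$ spherical.
\item For any positive $\lambda$, there is a unique standard grading $\st(\lambda)$ with the same groups $P^\pm$.
\item The action $*$ preserves apartments, standard gradings and their order, and it commutes with $\st$. The stabilizer of $\lambda_J$ is $N_J\rtimes\Gal$.
\item The centralizer of $\lambda_J$ in $\Aut(\frg)$ is $M_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda\in\cT$ be integral and dominant, and let $J=\{i\mid\alpha_i(\lambda)=0\}$. Then $P^\pm(\lambda)$ contains $P_J^\pm$ and contains no representative of a simple reflection $s_i$ with $i\notin J$. Hence $P^\pm(\lambda)=P_J^\pm$, and (1)--(3) follow from Theorem \ref{th:known}. Part (4) holds because $d*\lambda_J=\lambda_{dJ}$ for $d\in D$, and $\Gal$ fixes $\lambda_J$.

For (5), it remains to see that $-\lambda_J$ is not positive. By the Bruhat decomposition and \eqref{eq:finite}, the space $\frg_{\ge0}(\lambda)\cap\frg_{\ge0}(\lambda_\emptyset)$ is infinite-dimensional for any positive $\lambda$. For $\lambda=-\lambda_J$, it is finite-dimensional.
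\end{proof}

\section{Polarizations}\label{se:polarizations}

In this section, $\Pi$ is a tame subgroup of $\SAut(\frg)$, and $\cG^\Pi$ is its centralizer in $\cG$.

\begin{df}
A \emph{polarization} of $\Pi$ is a standard grading $\lambda$ such that $\pi*\lambda=\lambda$ for all $\pi\in\Pi$. Two polarizations are \emph{linked} if they can be joined by a finite sequence of polarizations in which any two consecutive terms are either comparable or conjugate under $\cG^\Pi$.
\end{df}

Thus, a polarization is a $\ZZ$-grading that is preserved by the elements of the first kind and reversed by those of the second kind.

\begin{theorem}\label{th:polarization}
Any tame group has a polarization, and any two of its polarizations are linked.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Invariant pairs of parabolic subgroups}

Consider the pairs $(P,P')$ in which $P$ is conjugate to some $P_J^+$ and $P'$ to some $P_{J'}^-$, with $J$ and $J'$ spherical. Let $\cP$ be the set of those pairs that are \emph{invariant}: each $\pi\in\Pi$ normalizes $P$ and $P'$ if $\eps(\pi)=1$, and interchanges them if $\eps(\pi)=-1$. We order $\cP$ by inclusion.

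\begin{lemma}\label{le:connected}
The poset $\cP$ is nonempty and connected.
\end{lemma}

\begin{proof}
Let $\Pi_0=\Pi\cap\ker\eps$. We first show that $\Pi_0$ has bounded orbits on the building of $(\cG,B^+)$. Choose $c$ such that the $\Pi$-orbits of all $e_i$ and $f_i$ lie in $\frg_{\ge-c}(\lambda_\emptyset)$. Write $\pi\in\Pi_0$ as $b\dot wb'\gamma$, where $b,b'\in B^+$, $\dot w$ represents $w\in W$, and $\gamma\in\Aut(A)\times\Gal$. The element $\gamma$ permutes the $e_i$ and the $f_i$, and $b$ preserves $\frg_{\ge-c}(\lambda_\emptyset)$. So this space contains $\dot wb'e_i$ and $\dot wb'f_i$. These vectors have nonzero components in $\frg_{w\alpha_i}$ and $\frg_{-w\alpha_i}$, respectively. Hence the height of each $w\alpha_i$ is at most $c$ in absolute value, which leaves finitely many possibilities for $w$. The same argument applies to $B^-$.

The geometric realization of the poset of conjugates of the spherical $P_J^+$ is the Davis realization of the building. It carries a complete $\mathrm{CAT}(0)$ metric that is invariant under all automorphisms of the building \cite{Davis}. By the Bruhat--Tits fixed point theorem, the set of fixed points of $\Pi_0$ is nonempty and convex. Since $\Pi_0$ preserves the order, this set is the realization of the subposet $X^+$ of subgroups normalized by $\Pi_0$. So $X^+$ is nonempty and connected, and so is its negative analogue $X^-$.

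If $\Pi=\Pi_0$, then $\cP=X^+\times X^-$. Otherwise, pick $\theta\in\Pi\setminus\Pi_0$. Then $P\mapsto(P,\theta P\theta^{-1})$ is an isomorphism of posets $X^+\to\cP$.
\end{proof}

\subsection{Splitting two filtrations}

A \emph{splitting} of $(P,P')\in\cP$ is a pair $(\lambda,\mu)$ of standard gradings, lying in a common apartment, such that $P^+(\lambda)=P$ and $P^-(\mu)=P'$. Splittings exist because $\cG=B^+WB^-$. The group $\Pi$ acts on them by
\begin{equation}\label{eq:splitting}
\pi\cdot(\lambda,\mu)=
\begin{cases}
(\pi*\lambda,\ \pi*\mu)&\text{if }\eps(\pi)=1,\\
(\pi*\mu,\ \pi*\lambda)&\text{if }\eps(\pi)=-1.
\end{cases}
\end{equation}

\begin{lemma}\label{le:splitting}
Any $(P,P')\in\cP$ has a splitting fixed by $\Pi$, and any two such splittings are conjugate under $\cG^\Pi$.
\end{lemma}

\begin{proof}
Take any splitting $(\lambda,\mu)$ and put
\[
\frg_{a,b}=\frg_a(\lambda)\cap\frg_b(\mu),\qquad
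\frg^{a,b}=\frg_{\ge a}(\lambda)\cap\frg_{\le b}(\mu).
\]
The spaces $\frg^{a,b}$ do not depend on the splitting, by Lemma \ref{le:standard}(1), and they are finite-dimensional, by \eqref{eq:finite}. An element $\pi\in\Pi$ maps $\frg^{a,b}$ onto itself if $\eps(\pi)=1$, and onto $\frg^{-b,-a}$ if $\eps(\pi)=-1$.

Let $\fru$ be the Lie algebra of all derivations $\delta$ such that
\begin{equation}\label{eq:raise}
\delta(\frg^{a,b})\subset\frg^{a+1,b}+\frg^{a,b-1}\quad\text{for all }a,b.
\end{equation}
It is finite-dimensional, because $\frg$ is finitely generated, and its elements are locally nilpotent. The group $U=\exp\fru$ consists of all automorphisms $u$ such that $u-1$ satisfies \eqref{eq:raise}. It is normalized by $\Pi$. It is contained in $\cG$, since it is divisible and $\cG$ has finite index in $\Aut(\frg)$.

The group $U$ preserves both filtrations, so it permutes the splittings. Each splitting identifies $\frg$, as a Lie algebra, with
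\[
\bigoplus_{a,b}\frg^{a,b}/(\frg^{a+1,b}+\frg^{a,b-1}).
\]
Comparing two of these identifications, we get an element of $U$ that carries one splitting to the other. It is unique, since an element of $U$ preserving every $\frg_{a,b}$ is trivial. Thus $U$ acts simply transitively on the splittings.

Now attach to $(\lambda,\mu)$ the derivation $\partial$ that acts on $\frg_{a,b}$ as the scalar $a-b$. The operator $\ad\partial$ is diagonalizable on $\fru$, with positive integer eigenvalues. By induction on the eigenvalue, $u\mapsto u\partial u^{-1}$ is a bijection from $U$ onto $\partial+\fru$. Therefore, the splittings are in bijection with the points of the affine space $\partial+\fru$.

This bijection is $\Pi$-equivariant. Indeed, $\partial$ is the degree derivation of $\lambda-\mu$, and for $\eps(\pi)=-1$ we have $\pi*\mu-\pi*\lambda=\pi(\lambda-\mu)$. Since $\Pi$ is tame, there is a fixed splitting. The unique element of $U$ that carries one fixed splitting to another commutes with $\Pi$.
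\end{proof}

\subsection{End of the proof}

Let $(\lambda,\mu)$ be a fixed splitting of $(P,P')\in\cP$. Since $\cT$ is a convex cone, $\lambda+\mu$ is positive. By \eqref{eq:splitting}, it is fixed by $\Pi$ under the action $*$. Hence $\st(\lambda+\mu)$ is a polarization, which proves existence. Denote by $c(P,P')$ the class of all polarizations linked to it. By Lemma \ref{le:splitting}, this class depends only on $(P,P')$.

We claim that, if $\nu$ and $\nu'$ lie in a common apartment and are fixed under $*$, then $\st(\nu)$ and $\st(\nu')$ are linked. We may assume $\nu,\nu'\in\cT$. By \eqref{eq:finite}, only finitely many walls meet the segment $[\nu,\nu']$. They cut it into rational points and open intervals, each contained in one facet. Every rational point of the segment has an integral multiple, which is fixed under $*$ and so gives a polarization. The polarizations given by an interval and by one of its endpoints are comparable. This proves the claim.

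Next, let $(P_1,P_1')\le(P,P')$ in $\cP$, and let $(\lambda_1,\mu_1)$ be a fixed splitting of the smaller pair. By Lemma \ref{le:standard}(2), there is a unique standard $\lambda\ge\lambda_1$ with $P^+(\lambda)=P$, and a unique standard $\mu\ge\mu_1$ with $P^-(\mu)=P'$. Both lie in any apartment containing $\lambda_1$ and $\mu_1$. So $(\lambda,\mu)$ is a splitting of $(P,P')$, and it is fixed by $\Pi$ because of its uniqueness. The claim, applied to $\lambda_1+\mu_1$ and $\lambda+\mu$, gives $c(P_1,P_1')=c(P,P')$. By Lemma \ref{le:connected}, the function $c$ is constant on $\cP$.

Finally, if $\nu$ is any polarization, then the pair $(P^+(\nu),P^-(\nu))$ belongs to $\cP$ and has the fixed splitting $(\nu,\nu)$. Hence $\nu=\st(2\nu)$ belongs to the constant value of $c$. This proves Theorem \ref{th:polarization}.\qed

\section{Classification of gradings}\label{se:classification}

\subsection{Classification up to isomorphism}

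Fix a reductive group $Q$ over $\FF$; the case of $G$-gradings is $Q=G^D$. We use the following terminology.

$\bullet$ A \emph{datum} is a pair $(J,\rho)$, where $J$ is spherical and $\rho$ is an action \eqref{eq:rho} with values in $N_J\rtimes\Gal$. This is a finite-dimensional object: a Galois cocycle in $N_J$, together with an $\FF$-morphism from $Q$ to the twisted form of $N_J$. If $\FF=\Fb$, it is just a morphism $Q\to N_J$. Let $\cL(J,\rho)$ be the corresponding $Q$-form of $\frg$.

$\bullet$ We write $\sim$ for the equivalence relation on data generated by the moves
\begin{enumerate}
\item[(a)] $(J,\rho)\sim(J,l\rho l^{-1})$, for $l\in L_J$;
\item[(b)] $(J,\rho)\sim(dJ,d\rho d^{-1})$, for $d\in D$;
\item[(c)] $(J,\rho)\sim(J',\rho)$, if $J\subset J'$ and both pairs are data.
\end{enumerate}

\begin{theorem}\label{th:main}
Let $\FF$ be any field of characteristic $0$. Any $Q$-form of $\frg$, and in particular any $G$-graded form, is isomorphic to some $\cL(J,\rho)$. Moreover, $\cL(J,\rho)$ is isomorphic to $\cL(J',\rho')$ if and only if $(J,\rho)\sim(J',\rho')$.
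\end{theorem}

\begin{proof}
Let $\rho$ be an action, with image $\Pi$. By Lemma \ref{le:tame} and Theorem \ref{th:polarization}, $\Pi$ has a polarization $\lambda=h\lambda_J$, where $h\in\cG$. By Lemma \ref{le:standard}(4), the pair $(J,h^{-1}\rho h)$ is a datum. This proves the first assertion.

The class $[\lambda]$ of this datum does not depend on $h$, by (a). It does not change if $\lambda$ is conjugated by an element of $\cG^\Pi$. If $\lambda\le\nu$, then the same $h$ serves for both, so $[\lambda]=[\nu]$ by (c). Theorem \ref{th:polarization} now shows that $[\lambda]$ is the same for all polarizations of $\Pi$.

Suppose that $(J,\rho)$ and $(J',\rho')$ are data with $\rho'=\varphi\rho\varphi^{-1}$, where $\varphi\in\Aut(\frg)$. After a move (b), we may assume $\varphi\in\cG$. Then $\lambda_J$ and $\varphi^{-1}\lambda_{J'}$ are polarizations of $\Pi$, and their classes are those of $(J,\rho)$ and $(J',\rho')$. So these data are equivalent. The converse is clear.
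\end{proof}

\begin{corollary}
Let $\FF$ be algebraically closed or a local field of characteristic $0$. For any finite abelian group $G$, there are finitely many $G$-graded forms of $\frg$, up to isomorphism.
\end{corollary}

\begin{proof}
Over such a field, $H^1(\FF,N_J)$ is finite, and the $\FF$-points of a homogeneous space of a linear algebraic group fall into finitely many rational orbits \cite[III.4]{Serre}. Over $\Fb$, a finite group has finitely many conjugacy classes of morphisms to a given linear algebraic group. Hence there are finitely many data up to $\sim$.
\end{proof}

\subsection{A normal form}

Call a datum $(J,\rho)$ \emph{minimal} if $\lambda_J$ is a minimal polarization. Equivalently, there are no $l\in L_J$ and $J'\subsetneq J$ such that $(J',l\rho l^{-1})$ is a datum. Any datum is equivalent to a minimal one. The next result generalizes the criterion of \cite[\S 3]{EK12} for gradings induced from a maximal torus.

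\begin{theorem}\label{th:normal}
Let $(J,\rho)$ and $(J',\rho')$ be minimal data. Assume that $\FF$ is algebraically closed, or that $\rho$ is of the first kind. Then $\cL(J,\rho)\cong\cL(J',\rho')$ if and only if
\[
\rho'=(l\dot w)\rho(l\dot w)^{-1},
\]
where $l\in L_{J'}$ and $\dot w$ represents an element of $W\rtimes D$ that maps $\{\alpha_j\}_{j\in J}$ onto $\{\alpha_j\}_{j\in J'}$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the image of $\rho$. We show that the groups $L(\lambda)$, for all minimal polarizations $\lambda$ of $\Pi$, are conjugate under $\cG^\Pi$. By Theorem \ref{th:polarization}, it suffices to compare the minimal polarizations lying below one polarization $\nu$.

Call a torus in $L(\nu)$ \emph{$*$-split} if all its cocharacters are fixed by $\Pi$ under $*$. The maximal $*$-split tori of $L(\nu)$ are conjugate under $L(\nu)^\Pi$. Indeed, if $\rho$ is of the first kind, they are the maximal $\FF$-split tori of the reductive $\FF$-group $(L(\nu)^Q)^\circ$, and we apply \cite[Theorem 20.9]{Borel}. Otherwise $\FF=\Fb$. Then $Q$ acts on the reductive group $(L(\nu)^{Q\cap\ker\eps})^\circ$ through an automorphism $\theta$ with $\theta^2=1$. The tori in question are the maximal ones among those inverted by $\theta$, and we apply \cite[\S 1]{Vust}.

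Let $\lambda\le\nu$ be minimal, and let $S$ be a maximal $*$-split torus of $L(\lambda)$. It contains the image of $\lambda$, so it is also maximal in $L(\nu)$. If $\xi$ is a cocharacter of $S$ and $n$ is large, then $n\lambda+\xi$ is positive, and $\st(n\lambda+\xi)$ is a polarization below $\lambda$. By minimality, it equals $\lambda$, so $\xi$ is central in $L(\lambda)$. Therefore, $L(\lambda)$ is the centralizer of $S$ in $L(\nu)$. The required conjugacy follows.

Now let $\rho'=\varphi\rho\varphi^{-1}$. Both $\lambda_J$ and $\varphi^{-1}*\lambda_{J'}$ are minimal polarizations of $\Pi$. Multiplying $\varphi$ by an element of $\cG^\Pi$, we may assume $\varphi L_J\varphi^{-1}=L_{J'}$. For a suitable $l\in L_{J'}$, the automorphism $l^{-1}\varphi$ normalizes $T$ and carries the simple roots of $L_J$ to those of $L_{J'}$. It remains to apply Theorem \ref{th:known}(1). The converse is clear.
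\end{proof}

\subsection{Fine gradings}

\begin{theorem}\label{th:fine}
Let $\FF$ be algebraically closed.
\begin{enumerate}
\item Up to equivalence, $\frg$ has finitely many fine gradings, and any grading is a coarsening of a fine one.
\item A quasitorus is maximal in $\Aut(\frg)$ if and only if it is maximal in the $*$-stabilizer of each of its polarizations.
\item The fine gradings of the first kind are given by the pairs $(J,Q)$, where $J$ is spherical, $Q$ is a maximal quasitorus of $M_J$, and $Q^\circ$ is central in $L_J$. Their components are finite-dimensional. Two pairs give equivalent gradings if and only if $Q'=(l\dot w)Q(l\dot w)^{-1}$, with $l$ and $\dot w$ as in Theorem \ref{th:normal}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Q$ be a maximal quasitorus of a reductive group $N$. The centralizer of $Q$ is reductive, and all its semisimple elements lie in $Q$, so it equals $Q$. Also, $Q$ has a dense subgroup with $k$ generators, where $k$ depends only on $N$. Thus $Q$ is the stabilizer of a point of $N^k$ under conjugation, and the orbit of this point is closed \cite{Ric}. By \cite{Luna}, such stabilizers form finitely many conjugacy classes.

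By Theorem \ref{th:main}, we obtain a finite list of quasitori such that any quasitorus of $\Aut(\frg)$ is conjugate to a subgroup of one of them. A quasitorus cannot be conjugate to a proper subgroup of itself, and the assertion follows.

(2) If $Q\subsetneq Q'$, then any polarization of $Q'$ is a polarization of $Q$, and $Q$ is not maximal in its stabilizer. The converse is clear.

(3) A maximal quasitorus $Q$ of $M_J$ contains the image of $\lambda_J$, which is central in $M_J$. Hence its weight spaces are finite-dimensional and, by Lemma \ref{le:standard}(5), it is maximal in $\Aut(\frg)$. Any maximal quasitorus of the first kind is conjugate to one of these, with $\lambda_J$ minimal. Since $Q$ is its own centralizer in $M_J$, the proof of Theorem \ref{th:normal} shows that $\lambda_J$ is minimal if and only if $Q^\circ$ is central in $L_J$. That theorem gives the last assertion.
\end{proof}

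\begin{remark}
For the second kind, part (2) is a finite test. Start with a maximal quasitorus of some $N_J$ and apply the moves (a)--(c). Either we reach a quasitorus that is not maximal in its group $N_{J'}$, and the grading is not fine, or we stay inside a finite set of conjugacy classes, and the grading is fine.
\end{remark}

\section{Real forms}\label{se:real}

In this section, $\FF=\RR$, so $\SAut(\frg)$ consists of the linear and antilinear automorphisms of the complex algebra $\frg$. Let $\tau$ be the product of $\omega$ and complex conjugation. The conjugates of $\tau$ will be called \emph{compact conjugations}. Since $D$ and $\Gal$ commute with $\tau$, they are all conjugate under $\cG$. We will use the Iwasawa decomposition $\cG=\cG^\tau B^+$ \cite{KP85}.

\begin{theorem}\label{th:Cartan}
Let $\Pi\subset\SAut(\frg)$ be a compact group. Then there is a compact conjugation that commutes with $\Pi$, and any two of them are conjugate under $\cG^\Pi$.
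\end{theorem}

\begin{proof}
For standard $\lambda$, let $Y(\lambda)$ be the set of compact conjugations $\tau'$ with $\tau'*\lambda=\lambda$. We claim that $Y(\lambda_J)$ is the $L_J$-conjugacy class of $\tau$. Indeed, let $g\tau g^{-1}\in Y(\lambda_J)$, with $g\in\cG$, and put $\lambda=g^{-1}\lambda_J$. Then $P^+(\lambda)=kP_J^+k^{-1}$ for some $k\in\cG^\tau$. Applying $\tau$, we get $P^-(\lambda)=kP_J^-k^{-1}$. Hence $\lambda=k\lambda_J$ and $gk\in L_J$, as claimed.

The group $L_J^\tau$ is a maximal compact subgroup of $L_J$. Let $\frp$ be the $(-1)$-eigenspace of $\tau$ in the Lie algebra of $L_J$. By the polar decomposition of $L_J$, each element of $Y(\lambda_J)$ has the form $\exp(p)\tau\exp(-p)$ for a unique $p\in\frp$. Thus $Y(\lambda_J)$ is a simply connected symmetric space of nonpositive curvature, and it has a metric invariant under $N_J\rtimes\Gal$.

Now let $\lambda$ be a polarization of $\Pi$. By Cartan's fixed point theorem, the set $Y(\lambda)^\Pi$ is nonempty, which proves existence. This set lies in one $\cG^\Pi$-orbit. To see this, we may assume that $\lambda=\lambda_J$ and that $\tau$ is one of the fixed points. If $\exp(p)\tau\exp(-p)$ is another, then $p$ is fixed by $\Pi$, so $\exp(p)\in\cG^\Pi$.

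Compact con\-ju\-ga\-tions act trivially on $I$. So, by Lemma \ref{le:standard}(2), $\lambda\le\nu$ implies $Y(\lambda)\subset Y(\nu)$. By Theorem \ref{th:polarization}, the orbit containing $Y(\lambda)^\Pi$ is therefore the same for all polarizations $\lambda$. Finally, if a compact conjugation $\tau'$ commutes with $\Pi$, then $\langle\Pi,\tau'\rangle$ is compact. Any polarization $\lambda$ of this group is a polarization of $\Pi$ with $\tau'\in Y(\lambda)^\Pi$.
\end{proof}

Let $\cL$ be a $G$-graded real form of $\frg$, with complex conjugation $\sigma$. A \emph{Cartan involution} of $\cL$ is an automorphism $\theta$ such that $\theta\sigma$ is a compact conjugation and $\theta(\cL_g)=\cL_{g^{-1}}$ for all $g\in G$. In particular, $\theta^2=1$. We count the identity as an involution.

\begin{corollary}\label{co:real}
Any $G$-graded real form of $\frg$ has a Cartan involution, which is unique up to conjugation by an automorphism of the graded algebra. This gives a bijection between the isomorphism classes of
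\begin{itemize}
\item $G$-graded real forms of $\frg$, and
\item pairs consisting of a $G$-grading on $\frg$ and an involution $\theta\in\Aut(\frg)$ with $\theta(\frg_g)=\frg_{g^{-1}}$ for all $g\in G$.
\end{itemize}
In particular, the real forms of $\frg$ correspond bijectively to the conjugacy classes of involutions in $\Aut(\frg)$, and the almost compact forms to the classes of the first kind.
\end{corollary}

\begin{proof}
A $G$-grading on $\frg$ is given by an action of the compact group $C=\Hom(G,S^1)$. An antilinear map commutes with $C$ if and only if it sends each $\frg_g$ to $\frg_{g^{-1}}$. So the first assertion is Theorem \ref{th:Cartan} for the group generated by $C$ and $\sigma$.

Consider the triples formed by a $G$-grading, the conjugation $\sigma$ of a graded real form, and a compact conjugation $\tau'$ commuting with $C$ and $\sigma$. We have just seen that forgetting $\tau'$ induces a bijection on isomorphism classes. We may replace $\sigma$ in the triple by $\theta=\sigma\tau'$. Forgetting $\tau'$ is then again a bijection on classes, by Theorem \ref{th:Cartan} for the group generated by $C$ and $\theta$. Finally, $\eps(\sigma)=-\eps(\theta)$.
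\end{proof}

The involutions of the first kind are easy to list (cf.\ \cite{KW}). A semisimple element of $M_J$ normalizes a Borel subgroup of $L_J$ and a maximal torus in it \cite[Theorem 7.5]{St}, so it is conjugate to an element of $M_\emptyset$. Theorem \ref{th:normal} now gives the following description.

\begin{corollary}\label{co:Vogan}
The almost compact real forms of $\frg$ are classified by the involutions in $T\rtimes\Aut(A)$, up to conjugation in the normalizer of $T$. If $\Aut(A)$ is trivial, they are classified by the $W$-orbits in $\Hom(\Lambda,\{\pm1\})$.\qed
\end{corollary}

\section{Gradings in rank $2$ and on $E_{10}$}\label{se:examples}

Except in Theorem \ref{th:E10real}, the field $\FF$ is now algebraically closed.

\subsection{Rank $2$}

\begin{theorem}
Let $A=\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$, with $ab\ge4$ and $a\ne b$. Up to equivalence, the fine gradings on $\frg$ and their universal groups are:
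\begin{itemize}
\item the root grading, with group $\ZZ^2$;
\item for each even number among $a,b$, one grading of the first kind, with group $\ZZ\times\ZZ_2^2$, and two of the second kind, with groups $\ZZ\times\ZZ_2^2$ and $\ZZ_2^4$;
\item for each odd number among $a,b$, one grading of the second kind, with group $\ZZ\times\ZZ_2$;
\item if $a$ and $b$ are both odd, one more grading of the second kind, with group $\ZZ_2^3$.
\end{itemize}
\end{theorem}

\begin{proof}
The spherical sets are $\emptyset$, $\{1\}$ and $\{2\}$, and $D=\langle\omega\rangle$. Write $L_i$ and $N_i$ for the groups attached to $\{i\}$, and let $m_i$ be the off-diagonal entry in row $i$. Let $\theta=\omega\dot s_i$, where $\dot s_i$ is the usual representative of the reflection. Then $\theta$ centralizes the derived group of $L_i$, inverts its center $\Gm$, and has square $\alpha_i^\vee(-1)$.

If $m_i$ is even, then $N_i\cong\mathrm{PGL}_2\times\mathrm{O}_2$. Up to conjugation, each factor has two maximal quasitori, $\Gm$ and $\ZZ_2^2$. Their products are $T$ and the three quasitori in the second item.

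If $m_i$ is odd, then $L_i\cong\mathrm{GL}_2$ and $N_i\cong(\mathrm{SL}_2\times\langle\Gm,\theta\rangle)/\{\pm1\}$. In a commutative subgroup, the commutators in the two factors must agree. If they are trivial, the maximal quasitori are $T$ and the group $\Gm\times\ZZ_2$ generated by $\theta$ and a maximal torus of $\mathrm{SL}_2$. If not, we get the preimage of the graph of an isomorphism between Klein subgroups of $\mathrm{PGL}_2$ and $\mathrm{O}_2$. It is conjugate to $Q_0=T[2]\times\langle\omega\rangle\cong\ZZ_2^3$, where $T[2]$ is the $2$-torsion subgroup of $T$.

For each of these quasitori other than $T$ and $Q_0$, the polarization $\lambda_{\{i\}}$ is minimal. It is also maximal, and it is determined by $L_i$. By the proof of Theorem \ref{th:normal}, all the polarizations are conjugate under the centralizer of the quasitorus, so the grading is fine by Theorem \ref{th:fine}(2). The gradings for $i=1$ and $i=2$ are inequivalent, because $\alpha_1$ and $\alpha_2$ are not conjugate under $W\rtimes D$.

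The minimal polarizations of $Q_0$ are conjugates of $\lambda_\emptyset$. Any quasitorus of $N_\emptyset$ of the second kind and of order $8$ is $T$-conjugate to $Q_0$. So $Q_0$ is maximal if and only if it is maximal in both $N_1$ and $N_2$, that is, if and only if $a$ and $b$ are odd.
\end{proof}

\subsection{The algebra $E_{10}$}

The diagram $E_{10}$ has one branch node, with arms of lengths $1$, $2$ and $6$. It has no symmetries, and $\Lambda$ is the even unimodular lattice of signature $(9,1)$.

\begin{theorem}
Up to equivalence, the algebra $E_{10}$ has exactly $19$ fine gradings of the first kind:
\begin{itemize}
\item one with universal group $\ZZ^2\times U$ for each of the $14$ fine gradings on $E_8$, where $U$ is the universal group of the latter;
\item three with universal group $\ZZ^2\times\ZZ_2^7$;
\item two with universal group $\ZZ\times\ZZ_2^8$.
\end{itemize}
\end{theorem}

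\begin{proof}
Here $M_J=L_J$. Its center $Z_J$ is a torus of dimension $10-|J|$, and its derived group $L_J'$ is simply connected, since $\Lambda$ is unimodular. The quasitori in Theorem \ref{th:fine}(3) are therefore the groups $Z_JQ'$, where $Q'$ is a finite maximal quasitorus of $L_J'$. The group $\mathrm{SL}_n$, $n\ge2$, has no such subgroup. Hence $J$ is empty or connected of type $D$ or $E$. It is then contained in the subdiagram $E_8$, unless it is the unique subdiagram of type $D_8$ or $D_9$.

The maximal quasitori $Q$ of the group $E_8$ have the same description, with $L_J$ the centralizer of $Q^\circ$. The Weyl group of $E_8$ already realizes all isomorphisms between its subdiagrams of types $D$ and $E$, so no further identifications occur in $E_{10}$. Thus the subsets $J\subset E_8$ account for the $14$ fine gradings on $E_8$ \cite{Yu,DE}. In each case, the dimension of the quasitorus grows by $2$ and its component group is unchanged.

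It remains to consider $L_J'=\mathrm{Spin}_n$, for $n=16$ and $n=18$. A finite maximal quasitorus has a finite centralizer, so its characters on the natural module are distinct and of order at most $2$. It is thus the preimage of a group of diagonal matrices, that is, of a binary code $C$ with even weights. The lifts of two words commute if and only if the words are orthogonal. It follows that the groups $Q'$ correspond to the self-dual codes without words of weight $2$. Conjugacy under $\mathrm{SO}_n$ or under $\mathrm{O}_n$ amounts to equivalence of codes. There are three such codes of length $16$ and two of length $18$ \cite{Pless}. The component group of $Z_JQ'$ is the quotient of $C$ by the all-one word, which is $\ZZ_2^{n/2-1}$.
\end{proof}

\begin{theorem}\label{th:E10real}
The complex algebra $E_{10}$ has exactly three almost compact real forms, including the compact one.
\end{theorem}

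\begin{proof}
By Corollary \ref{co:Vogan}, we must count the $W$-orbits in $\Lambda/2\Lambda$. This is a nondegenerate quadratic space over the field of two elements, with form $q(x)=\frac12(x,x)$. Write $\Lambda$ as the orthogonal sum of the $E_8$ lattice and a hyperbolic plane. If a class with $q=1$ has an odd coordinate in the plane, we take this coordinate to be $1$ and adjust the other to get a representative of norm $2$. If both coordinates are even, the class contains a root of $E_8$.

All vectors of norm $2$ are real roots \cite[Proposition 5.10]{Kac}. So the image of $W$ contains all orthogonal transvections, and these generate the orthogonal group of $q$. By Witt's theorem, the orbits are $\{0\}$, the nonzero classes with $q=0$, and the classes with $q=1$.
\end{proof}

\begin{thebibliography}{BBBR95}

\bibitem[BBBR95]{BBBR} V.~Back-Valente, N.~Bardy-Panse, H.~Ben Messaoud and G.~Rousseau, \emph{Formes presque-d\'eploy\'ees des alg\`ebres de Kac--Moody: classification et racines relatives}, J. Algebra \textbf{171} (1995), 43--96.

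\bibitem[BR03]{BR} H.~Ben Messaoud and G.~Rousseau, \emph{Classification des formes r\'eelles presque compactes des alg\`ebres de Kac--Moody affines}, J. Algebra \textbf{267} (2003), 443--513; erratum, \textbf{279} (2004), 850--851.

\bibitem[Bor91]{Borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[BK02]{BK} C.~Broto and N.~Kitchloo, \emph{Classifying spaces of Kac--Moody groups}, Math. Z. \textbf{240} (2002), 621--649.

\bibitem[Dav98]{Davis} M.~W.~Davis, \emph{Buildings are $\mathrm{CAT}(0)$}, in: Geometry and cohomology in group theory, London Math. Soc. Lecture Note Ser. \textbf{252}, 1998, 108--123.

\bibitem[DE16]{DE} C.~Draper and A.~Elduque, \emph{An overview of fine gradings on simple Lie algebras}, Note Mat. \textbf{36} (2016), suppl.~1, 15--34.

\bibitem[EK12]{EK12} A.~Elduque and M.~Kochetov, \emph{Gradings on the exceptional Lie algebras $F_4$ and $G_2$ revisited}, Rev. Mat. Iberoam. \textbf{28} (2012), 773--813.

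\bibitem[EK13]{EK13} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. \textbf{189}, Amer. Math. Soc., 2013.

\bibitem[EK25]{EK25} A.~Elduque and M.~Kochetov, \emph{Almost fine gradings on algebras and classification of gradings up to isomorphism}, Doc. Math. \textbf{30} (2025), 887--908.

\bibitem[GHM11]{GHM} R.~Gramlich, M.~Horn and B.~M\"uhlherr, \emph{Abstract involutions of algebraic groups and of Kac--Moody groups}, J. Group Theory \textbf{14} (2011), 213--249.

\bibitem[HG12]{HG} E.~Heintze and C.~Gro\ss, \emph{Finite order automorphisms and real forms of affine Kac--Moody algebras in the smooth and algebraic category}, Mem. Amer. Math. Soc. \textbf{219} (2012), no.~1030.

\bibitem[Kac90]{Kac} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KP85]{KP85} V.~G.~Kac and D.~H.~Peterson, \emph{Defining relations of certain infinite dimensional groups}, Ast\'erisque, hors s\'erie (1985), 165--208.

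\bibitem[KP87]{KP87} V.~G.~Kac and D.~H.~Peterson, \emph{On geometric invariant theory for infinite-dimensional groups}, Lecture Notes in Math. \textbf{1271}, Springer, 1987, 109--142.

\bibitem[KW92]{KW} V.~G.~Kac and S.~P.~Wang, \emph{On automorphisms of Kac--Moody algebras and groups}, Adv. Math. \textbf{92} (1992), 129--195.

\bibitem[Lev88]{Lev} F.~Levstein, \emph{A classification of involutive automorphisms of an affine Kac--Moody Lie algebra}, J. Algebra \textbf{114} (1988), 489--518.

\bibitem[Lun73]{Luna} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. \textbf{33} (1973), 81--105.

\bibitem[PZ89]{PZ} J.~Patera and H.~Zassenhaus, \emph{On Lie gradings. I}, Linear Algebra Appl. \textbf{112} (1989), 87--159.

\bibitem[PK83]{PK} D.~H.~Peterson and V.~G.~Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{80} (1983), 1778--1782.

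\bibitem[Ple72]{Pless} V.~Pless, \emph{A classification of self-orthogonal codes over $GF(2)$}, Discrete Math. \textbf{3} (1972), 209--246.

\bibitem[R\'em02]{Remy} B.~R\'emy, \emph{Groupes de Kac--Moody d\'eploy\'es et presque d\'eploy\'es}, Ast\'erisque \textbf{277} (2002).

\bibitem[Ric88]{Ric} R.~W.~Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem[Ser97]{Serre} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Ste68]{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Vus74]{Vust} T.~Vust, \emph{Op\'eration de groupes r\'eductifs dans un type de c\^ones presque homog\`enes}, Bull. Soc. Math. France \textbf{102} (1974), 317--333.

\bibitem[Yu16]{Yu} J.~Yu, \emph{Maximal abelian subgroups of compact simple Lie groups of type E}, Geom. Dedicata \textbf{185} (2016), 205--269.

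\end{thebibliography}

\end{document}
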